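\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{The Spatial Mixing Threshold for Coloring Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the threshold for strong spatial mixing, with respect to a fixed vertex, of the proper $q$-colorings of $G(n,d/n)$. Yin proved this property for $q\ge\alpha d+\beta$ with $\alpha>2$. We show that for large $d$ it holds when $q\ge d+\sqrt{d(2\ln d-\ln\ln d+1)}$ and fails when $d/\ln d\le q\le d+\sqrt{d(2\ln d-\ln\ln d-2)}$. For every $d>1$ it holds when $q\ge d+\sqrt{2d\ln d}+O(1)$. The threshold is close to the point at which vertices of degree at least $q$ percolate, but it is not that point: finite clusters of such vertices amplify correlations and destroy the mixing earlier. The positive result rests on a block-wise contraction in which typical vertices absorb the errors of exceptional ones.
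\end{abstract}

\section{Introduction}
Draw a proper $q$-coloring of a graph uniformly at random, and ask how much the color of one vertex depends on the colors of distant vertices. \emph{Weak spatial mixing} says that this dependence decays exponentially with the distance. \emph{Strong spatial mixing}~\cite{Weitz} says that the decay persists when any further set of vertices, however close, is pinned to prescribed colors. The strong form is the one used in counting and sampling algorithms, which fix the colors one vertex at a time.

On trees of bounded degree the two notions have nearly the same threshold. Weak spatial mixing holds on the $\Delta$-regular tree exactly when $q\ge\Delta+1$~\cite{Jonasson}. Chen, Liu, Mani and Moitra~\cite{CLMM} proved strong spatial mixing on all trees of maximum degree $\Delta$ for $q\ge\Delta+3$, after bounds of about $1.763\Delta$~\cite{GKM} and $1.59\Delta$~\cite{EGHSV}.

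The random graph $G(n,d/n)$ has unbounded degrees, and this creates an obstruction observed by Yin~\cite{Yin}. If each vertex of a path has $q-2$ neighbors off the path, then pinning these neighbors can leave only two colors on the path, so that one end determines the other. Such paths of length $\Theta(\log n)$ occur for every constant $q$. Yin therefore introduced the following property.

\begin{definition}\label{def:ssm}
Fix $d>1$, an integer $q$ and a vertex $v$, and then draw $G=(V,E)$ from $G(n,d/n)$. The $q$-colorings of $G(n,d/n)$ have \emph{strong spatial mixing at a fixed vertex} if there are $C_1,C_2>0$, depending only on $d$ and $q$, such that the following holds with high probability for each function $t(n)=\omega(1)$. The graph $G$ is $q$-colorable, and for all $\Lambda\subseteq V$ and all feasible $\sigma,\tau\in[q]^\Lambda$ whose set $\Delta$ of disagreements has $\dist(v,\Delta)\ge t(n)$,
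\[
\|\mu_v^\sigma-\mu_v^\tau\|_\TV\le C_1\exp(-C_2\,\dist(v,\Delta)).
\]
Here $\mu_v^\sigma$ is the law of the color of $v$ in a uniform proper coloring that extends $\sigma$.
\end{definition}

The main theorem of~\cite{Yin}, stated there for $\Lambda$ the boundary $\partial R$ of a region $R\ni v$, gives this property for $q\ge\alpha d+23$ with $\alpha>2$. To our knowledge this has remained the best bound; see the account in~\cite{LYcount}. We show that the property is governed by the quantity
\[
\theta(d,q)=d\cdot\Pr[\Po(d)\ge q-1],
\]
which is the limiting expected number of neighbors of $v$ that have degree at least $q$.

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ such that the following holds for all $q\ge q_0$ and $d>1$.
\begin{enumerate}
\item If $\theta(d,q)\le 1/5$, then the $q$-colorings of $G(n,d/n)$ have strong spatial mixing at a fixed vertex.
\item If $\theta(d,q)\ge 3/5$ and $d<2(q-2)\ln(q-2)$, then they do not. In fact, with probability at least $1-e^{-\sqrt q}-o_n(1)$ there are a region $R\ni v$ and feasible $\sigma,\tau\in[q]^{\partial R}$ with
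\[
\dist(v,\Delta)=\Theta(\log n)\qquad\text{and}\qquad\|\mu_v^\sigma-\mu_v^\tau\|_\TV\ge\frac1{4q^2}.
\]
\end{enumerate}
\end{theorem}

The upper bound on $d$ in the second part only ensures that $G$ can be colored with one color to spare. In terms of $q$ the theorem reads as follows.

\begin{corollary}\label{cor:main}
For all sufficiently large $d$, strong spatial mixing at a fixed vertex
\begin{align*}
\text{holds if}\quad & q\ge d+\sqrt{d\,(2\ln d-\ln\ln d+1)},\\
\text{and fails if}\quad & d/\ln d\le q\le d+\sqrt{d\,(2\ln d-\ln\ln d-2)}.
\end{align*}
There is also an absolute constant $\beta$ such that it holds for every $d>1$ and $q\ge d+\sqrt{2d\ln d}+\beta$.
\end{corollary}

Thus the leading constant is $1$, and the threshold is determined up to an additive $O(\sqrt{d/\ln d})$. In contrast to trees of bounded degree, no bound of the form $d+O(1)$, or even $d+O(\sqrt d)$, is enough.

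Vertices of degree at least $q$ begin to percolate at $\theta=1-o(1)$, and from then on Yin's two-colored paths reach a typical neighborhood. It is natural to guess that this is the threshold. The second part of Theorem~\ref{thm:main} disproves that guess. We do not determine where in $[1/5,3/5]$ the transition lies. We also make no attempt to optimize $q_0$ and $\beta$, so for small $d$ the explicit bound of~\cite{Yin} remains the better one.

Both proofs take place on the Poisson Galton--Watson tree. Adding up worst-case influences path by path, as in~\cite{Yin}, costs a factor of about $d/(q-d)$ per level and cannot go below $2d$. We measure errors in the $\ell_2$ norm of~\cite{CLMM} instead. At a vertex with $k<q$ children, of which $j$ are unpinned, the squared error is then roughly at most the sum of the children's squared errors divided by $j+2(q-k)$. The pinning is free to keep only the worst children, so this bound cannot simply be averaged over the tree. We treat the term $2(q-k)$ as a budget. A typical vertex has about $d$ children and a budget of $d^{1/2+o(1)}$, so it can absorb the errors of its exceptional children if these occur with probability well below $d^{-1/2}$. Vertices with no budget are grouped into blocks. Inside a block we show that the same norm never expands along an edge, and that the error let in from below is controlled by the total excess of the degrees over $q$.

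The negative result comes from the other side of the exponent $1/2$. When $\theta\ge3/5$, a cluster of high-degree vertices that is big enough to amplify a bias occurs with probability well above $d^{-1/2}$. Every cluster then finds enough biased children to feed it, and the bias survives to any depth.

\paragraph{Related work}
Blocks around high-degree vertices were used for sampling in~\cite{DFFV} and for spatial mixing in~\cite{Yin}, from which we also take the use of a cutset of low-degree vertices. Our norm, and the Cauchy--Schwarz and AM--GM estimates that go with it, are adapted from~\cite{CLMM}; the underlying potential function is due to Lu and Yin~\cite{LuYin}. The closest recent work is that of Li and Yang~\cite{LYmix}. They combine~\cite{CLMM} with messages on a Galton--Watson tree marked by good and bad vertices, and obtain logarithmic coupling independence and polynomial mixing of the Glauber dynamics for $q\ge(1+\eta)d$ and large $d$. This improved the bound of about $1.763d$ in~\cite{EHSV}. Schiller~\cite{Schiller} proved polynomial mixing for $q\ge d+d^{1/2+\eta}$. Other samplers are given in~\cite{Efthymiou} for $q\ge(1+\eta)d$ and in~\cite{GZ} down to non-reconstruction. Deterministic counting by correlation decay is known for $q>3d+4$~\cite{YZ}, and for $q\ge(2+\eta)d$ with $d$ large~\cite{LYcount}.

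\section{Preliminaries}
\paragraph{Colorings and pinnings.}
A \emph{pinning} of a graph is a map $\sigma\in[q]^\Lambda$ on a set $\Lambda$ of vertices. It is \emph{feasible} if it extends to a proper $q$-coloring. The boundary $\partial R$ of a vertex set $R$ consists of the vertices outside $R$ with a neighbor in $R$.

\paragraph{Trees.}
Trees are rooted at a vertex $o$ and locally finite. A vertex $u$ has $k_u$ children, and its \emph{slack} is $s_u=q-k_u$, which may be negative. For a connected set $R$, let $\partial^+R$ be the set of vertices outside $R$ whose parent is in $R$. Given a feasible pinning of a finite tree, the \emph{message} $p_u$ is the marginal law of $u$ in the subtree below $u$, conditioned on the pins in that subtree. It is a point mass if $u$ is pinned. Otherwise, with $i$ running over the children of $u$,
\begin{equation}\label{eq:recursion}
p_u(c)=\frac1{Z_u}\prod_i\bigl(1-p_i(c)\bigr),\qquad Z_u=\sum_{c\in[q]}\prod_i\bigl(1-p_i(c)\bigr)>0 .
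\end{equation}
We write $\GW(d)$ for the Galton--Watson tree with offspring law $\Po(d)$. For $d\le d'$, the tree $\GW(d)$ can be realized as a subtree of $\GW(d')$ with the same root.

\paragraph{Random graphs.}
``With high probability'' (w.h.p.) and $o_n(1)$ refer to $n\to\infty$ with $d>1$ fixed. We use two published facts about $G\sim G(n,d/n)$.
\begin{itemize}
\item If $k$ is an integer with $d<2k\ln k$, then w.h.p.\ $G$ is $(k+1)$-colorable~\cite{AN}.
\item W.h.p.\ every finite distance in $G$ is at most $C_d\ln n$, where $C_d$ depends only on $d$~\cite{RW}.
\end{itemize}
The next lemma is standard.

\begin{lemma}\label{lem:coupling}
Let $L=\lfloor\ln n/(5\ln d)\rfloor$. We can couple $G$ with $T\sim\GW(d)$ so that w.h.p.\ the subgraph induced by the vertices within distance $L$ of $v$ is the tree $T$ cut at depth $L$, with $v=o$.
\end{lemma}
\begin{proof}
The expected number of vertices of $T$ up to depth $L$ is $O(n^{1/5})$, so w.h.p.\ there are at most $n^{1/4}$. Explore $G$ breadth-first from $v$. While at most $n^{1/4}$ vertices have been found, the number of new neighbors of the current vertex is binomial with parameters $n-O(n^{1/4})$ and $d/n$. This law is within total variation distance $O(n^{-3/4})$ of $\Po(d)$, so the search tree agrees with $T$ w.h.p. At most $n^{1/2}$ pairs of discovered vertices remain unexamined, and w.h.p.\ none of them is an edge.
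\end{proof}

\paragraph{Poisson tails.}
Let $K\sim\Po(d)$. Stirling's formula gives the usual moderate deviation estimate: as $d\to\infty$, uniformly for $y=\Theta(\sqrt{d\ln d})$,
\begin{equation}\label{eq:poisson}
\Pr[K\ge d+y]=(1+o(1))\,\frac{\sqrt d}{y\sqrt{2\pi}}\,e^{-y^2/(2d)}.
\end{equation}
The function $\theta(d,q)$ decreases in $q$, and it increases continuously from $0$ to $\infty$ in $d$. We will reduce both parts of Theorem~\ref{thm:main} to the following setting.

\begin{assumption}\label{ass}
The integer $q$ is sufficiently large, and $d$ solves $\theta(d,q)=\theta_*$, where $\theta_*$ is $1/5$ or $3/5$. We put $s=q-d$ and $\eps=s/d$. Asymptotic notation refers to $q\to\infty$ and is uniform in all other variables.
\end{assumption}

Under this assumption,~\eqref{eq:poisson} and monotonicity give $d\sim q$ and $s\sim\sqrt{2d\ln d}$, that is, $\eps s\sim2\ln d$. They also give
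\begin{align}
\Pr[K\ge d+(\alpha+o(1))s]&=d^{-\alpha^2+o(1)} &&\text{for fixed }\alpha>0,\label{eq:far}\\
d\cdot\Pr[K\ge q+z]&=(1+o(1))\,\theta_*e^{-\eps z} &&\text{for }z=O(1/\eps).\label{eq:near}
\end{align}

\section{Correlation decay along the blocks of a tree}\label{sec:tree}
This section is deterministic. Throughout it, Assumption~\ref{ass} holds with $\theta_*=1/5$.

\begin{definition}[influence]
For a tree $T$ and $t\ge1$, let $I_t(T)$ be the maximum of $\|\mu_o^\sigma-\mu_o^\tau\|_\TV$ over all subtrees $T'\ni o$ of height at most $t$, and all feasible pinnings $\sigma,\tau$ of $T'$ that have the same domain and agree at depths less than $t$. The marginals are taken in $T'$.
\end{definition}

We allow subtrees so that $I_t(T)$ is monotone in $T$. The numbers $k_u$ and $s_u$, and everything defined from them, always refer to $T$.

\begin{definition}[blocks]
Put $s_0=s/\ln^2d$. A vertex $u$ is \emph{heavy} if $s_u<s_0$, and \emph{light} otherwise. The \emph{block} $B(w)$ consists of $w$ and all descendants that can be reached from $w$ by stepping only onto heavy vertices. The vertices of $\partial^+B(w)$, which are all light, are the \emph{exits} of $w$. For heavy $u$ and arbitrary $w$, put
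\[
x_u=\max\{k_u-q,0\},\qquad \phi_u=1.01\,x_u+s_0,\qquad Y_w=\sum_{u\in B(w)\setminus\{w\}}\phi_u .
\]
\end{definition}

We assume that all blocks are finite. The following labels will bound the squared error at a light vertex, relative to the error at a typical one.

\begin{definition}[labels]\label{def:labels}
For a light vertex $w$, let $a_0(w)=1$ if $s_w<0.28s$, and $a_0(w)=0$ otherwise. For $\ell\ge0$, let $A_\ell(w)$ be the sum of $a_\ell$ over the exits of $w$. Set $a_{\ell+1}(w)=0$ if
\begin{equation}\label{eq:regular}
s_w\ge0.28s,\qquad Y_w\le\min\{0.5s,\ 0.55s_w\}\qquad\text{and}\qquad A_\ell(w)\le\frac{s_0}{\ln d}.
\end{equation}
Otherwise set
\[
a_{\ell+1}(w)=8\Bigl(1+\frac{Y_w}{s_0}\Bigr)^2\Bigl(1+\frac{A_\ell(w)}{s_0}\Bigr).
\]
\end{definition}

Note that a nonzero label is at least $1$, and that $a_\ell(w)=0$ implies $s_w\ge0.28s$. The main result of this section is the following.

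\begin{theorem}\label{thm:tree}
Let $t\ge1$ and $\ell\ge0$. Suppose that every path from $o$ to a vertex of depth $t$ has more than $\ell$ light interior vertices. Then
\[
I_t(T)\le\pi\Bigl(1-\frac1s\Bigr)^{\ell/2}\sum_{w\in\partial^+B(o)}\bigl(1+a_\ell(w)\bigr).
\]
\end{theorem}

\subsection{Differentiating the tree recursion}
Assume the hypothesis of Theorem~\ref{thm:tree}, and fix $T',\sigma,\tau$ as in the definition of $I_t$. Let $F_0$ be the set of exits of $o$, and let $F_{i+1}$ be the set of exits of the vertices in $F_i$. By the hypothesis, $F_\ell$ is a cutset: every vertex of depth $t$ has a proper ancestor in $F_\ell$, and all vertices of $F_\ell$ have depth less than $t$. Call a vertex of $T'$ \emph{inner} if neither it nor any of its ancestors is in $F_\ell$. The two pinnings agree on the inner vertices and on $F_\ell$.

We interpolate at the cutset. For $\lambda\in[0,1]$ and a vertex $w\in F_\ell$ of $T'$, put
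\[
p_w=(1-\lambda)p_w^\sigma+\lambda p_w^\tau ,
\]
where $p_w^\sigma,p_w^\tau$ are the messages under the two pinnings. At an inner vertex, let $p_u$ be the prescribed point mass if $u$ is pinned, and define it by~\eqref{eq:recursion} if not. A color $c$ has positive weight in~\eqref{eq:recursion} exactly when no child has support $\{c\}$. By induction, the support of $p_u$ is the same for all $\lambda\in(0,1)$ and contains the supports at $\lambda=0$ and $\lambda=1$. Hence $Z_u>0$ on $[0,1]$, and $p_o$ is a smooth path from $\mu_o^\sigma$ to $\mu_o^\tau$.

Fix $\lambda\in(0,1)$ and write a dot for $\mathrm d/\mathrm d\lambda$. Define
\[
y_u(c)=\frac{\dot p_u(c)}{\sqrt{p_u(c)}\,(1-p_u(c))},\qquad g_u(c)=\sqrt{p_u(c)}\,y_u(c),\qquad N_u=\|y_u\|_2,
\]
with $y_u(c)=0$ if $p_u(c)\in\{0,1\}$. The quantity $N_u$ is our measure of error. It vanishes at pinned vertices, and we set it to zero at vertices outside $T'$. For $f:[q]\to\mathbb R$ define the seminorm
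\[
\|f\|_u^2=\sum_{c:\,0<p_u(c)<1}p_u(c)\left(\frac{f(c)-\bar f}{1-p_u(c)}\right)^2,\qquad \bar f=\sum_cp_u(c)f(c).
\]
Let $u$ be inner and unpinned, and let $f=\sum_ig_i$ be the sum over its children. The logarithmic derivative of~\eqref{eq:recursion} is $\dot p_u(c)/p_u(c)=\bar f-f(c)$ on the support of $p_u$. Therefore
\begin{equation}\label{eq:derivative}
N_u=\Bigl\|\sum_ig_i\Bigr\|_u .
\end{equation}

\begin{lemma}\label{lem:normalizer}
Let $u$ be unpinned and let $p_u$ be given by~\eqref{eq:recursion}. Let $J$ be a set of $j$ children whose messages have all entries at most $\omega\le1/2$. If $m=s_u+j\ge1$, then
\[
Z_u\ge m\exp\bigl(-(1+\omega)j/m\bigr).
\]
In particular, if $s_u\ge1$ then $Z_u\ge s_u$ and $\max_cp_u(c)\le1/s_u$.
\end{lemma}
\begin{proof}
The function $Z_u$ is affine in each child's message, so we may assume that the messages of the children outside $J$ are point masses. There are at most $k_u-j$ of these, so some set $Q$ of $m$ colors avoids them all. By the AM--GM inequality and the bound $\ln(1-z)\ge-(1+\omega)z$ for $0\le z\le\omega$,
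\[
Z_u\ge\sum_{c\in Q}\prod_{i\in J}(1-p_i(c))\ge m\exp\Bigl(\frac1m\sum_{i\in J}\sum_{c\in Q}\ln(1-p_i(c))\Bigr)\ge m\,e^{-(1+\omega)j/m}.
\]
For the last claim take $J=\emptyset$ and note that $p_u(c)\le1/Z_u$.
\end{proof}

The bound $p_u(c)\le1/s_u$ survives convex combinations, so it also holds at the unpinned vertices of $F_\ell$. We need two bounds on the right side of~\eqref{eq:derivative}. The first holds whatever the degree of $u$ is. The second is the estimate behind~\cite{CLMM}.

\begin{lemma}\label{lem:norms}
Let $u$ be inner and unpinned.
\begin{enumerate}
\item Every child $i$ satisfies $\|g_i\|_u\le N_i$. If $i$ is light, then $\|g_i\|_u\le\sqrt{2/s_i}\,N_i$.
\item If $Z_u>1$, then every set $J$ of children satisfies
\[
\Bigl\|\sum_{i\in J}g_i\Bigr\|_u^2\le\frac{1}{(1-1/Z_u)^2}\cdot\frac1{eZ_u}\sum_{i\in J}N_i^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The ratio $(f(c)-\bar f)/(1-p_u(c))$ is a convex combination of the differences $f(c)-f(c')$ with $c'\ne c$. Thus $\|f\|_u\le\max_{c\ne c'}|f(c)-f(c')|$. By Cauchy--Schwarz,
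\[
|g_i(c)-g_i(c')|\le\sqrt{p_i(c)+p_i(c')}\;N_i .
\]
The sum under the root is at most $1$. It is at most $2/s_i$ if $i$ is light and unpinned, while $g_i=0$ if $i$ is pinned. This proves the first part.

For the second part put $f=\sum_{i\in J}g_i$ and $S(c)=\sum_{i\in J}p_i(c)$. Then $f(c)^2\le S(c)\sum_{i\in J}y_i(c)^2$ by Cauchy--Schwarz, and
\[
p_u(c)S(c)\le\frac{S(c)e^{-S(c)}}{Z_u}\le\frac1{eZ_u}
\]
by~\eqref{eq:recursion}. Since $p_u\le1/Z_u$ and a variance is at most the second moment, we also have $\|f\|_u^2\le(1-1/Z_u)^{-2}\sum_cp_u(c)f(c)^2$. Combining these three bounds proves the claim.
\end{proof}

\subsection{Contraction across a block}
\begin{lemma}\label{lem:block}
Let $w\in F_0\cup\dots\cup F_{\ell-1}$, let $b\ge0$ be an integer, and let $M>0$. If $N_{w'}^2\le M\max\{1,a_b(w')\}$ for every exit $w'$ of $w$, then
\[
N_w^2\le\Bigl(1-\frac1s\Bigr)M\max\{1,a_{b+1}(w)\}.
\]
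\end{lemma}
\begin{proof}
All inequalities below are homogeneous, so take $M=1$. We may assume that $w$ is an unpinned vertex of $T'$. Write $Y=Y_w$ and $A=A_b(w)$.

\emph{The heavy vertices.} Let $u\in B(w)\setminus\{w\}$ be an unpinned vertex of $T'$. Let $J$ be the set of its unpinned light children in $T'$, let $j=|J|$, and let $A^u=\sum_{i\in J}a_b(i)$. We claim that
\begin{equation}\label{eq:source}
\Bigl\|\sum_{i\in J}g_i\Bigr\|_u\le\phi_u\sqrt{\frac2{0.28s}}+\sqrt{\frac{2\phi_uA^u}{s_0}}.
\end{equation}

Suppose first that $j\le\phi_u$. A child with label $0$ has $N_i\le1$ and $s_i\ge0.28s$. Any other child in $J$ has $N_i^2\le a_b(i)$ and $s_i\ge s_0$. So~\eqref{eq:source} follows from Lemma~\ref{lem:norms}(1) and $\sum_{i\in J}\sqrt{a_b(i)}\le\sqrt{jA^u}$.

Suppose next that $j>\phi_u$. Then $m=s_u+j\ge j-x_u>0.01x_u+s_0$, and so $j\le m+x_u\le101m$. Lemma~\ref{lem:normalizer} gives $Z_u\ge e^{-202}m$, which is at least $2$ for large $q$. By Lemma~\ref{lem:norms}(2),
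\[
\Bigl\|\sum_{i\in J}g_i\Bigr\|_u^2=O\Bigl(\frac{j+A^u}{m}\Bigr)=O\Bigl(1+\frac{A^u}{s_0}\Bigr).
\]
This implies~\eqref{eq:source}, because $\phi_u^2/s\ge s_0^2/s\to\infty$ and $\phi_u\ge s_0\to\infty$.

By~\eqref{eq:derivative} and Lemma~\ref{lem:norms}(1), $N_u$ is at most the right side of~\eqref{eq:source} plus the sum of $N_i$ over the heavy children of $u$. Let $D$ be the sum of $N_u$ over the heavy children of $w$. Iterating through the block and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:D}
D\le Y\sqrt{\frac2{0.28s}}+\sqrt{\frac{2YA}{s_0}}.
\end{equation}

\emph{The top vertex.} Now let $j$ be the number of unpinned light children of $w$ in $T'$ with label $a_b=0$. The sum of $N_i^2$ over all children of $w$ is at most $j+A+D^2$. Apply Lemma~\ref{lem:normalizer} to these $j$ children, with $\omega=1/(0.28s)$ and $m=s_w+j$. It gives
\[
eZ_w\ge e^{-\omega}\,m\,e^{s_w/m}\ge e^{-\omega}(j+2s_w).
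\]
As also $Z_w\ge s_w$, equation~\eqref{eq:derivative} and Lemma~\ref{lem:norms}(2) yield
\begin{equation}\label{eq:top}
N_w^2\le\frac{e^{\omega}}{(1-1/s_w)^2}\cdot\frac{j+A+D^2}{j+2s_w}.
\end{equation}

Suppose that~\eqref{eq:regular} holds. Then $Y^2\le0.275\,s\,s_w$, so the first term of~\eqref{eq:D} is at most $\sqrt{(55/28)s_w}$. Both $A$ and $YA/s_0$ are $o(s_w)$. Since $55/28<1.97$, we get $A+D^2\le1.98s_w$. As $j+2s_w\le2q$, the second factor of~\eqref{eq:top} is at most
\[
1-\frac{0.01\,s_w}{q}\le1-\frac{0.0028\,s}{q}.
\]
The first factor is $1+O(1/s)$, and $s^2/q\to\infty$. Hence $N_w^2\le1-1/s$.

Suppose that~\eqref{eq:regular} fails. The first factor of~\eqref{eq:top} is at most $2$, and~\eqref{eq:D} gives $D^2\le4(Y^2+YA)/s_0$. Hence
\[
N_w^2\le2+\frac{A+D^2}{s_0}\le2+\frac A{s_0}+\frac{4(Y^2+YA)}{s_0^2}\le\frac12\,a_{b+1}(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
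At an unpinned $w\in F_\ell$ we have $p_w\le1/2$ and $|\dot p_w(c)|\le\max\{p_w^\sigma(c),p_w^\tau(c)\}$. Therefore
\[
N_w^2\le4\sum_{c:\,p_w(c)>0}\frac{\dot p_w(c)^2}{p_w(c)}\le4\sum_c\Bigl(\frac{p_w^\sigma(c)}{1-\lambda}+\frac{p_w^\tau(c)}{\lambda}\Bigr)=\frac4{\lambda(1-\lambda)}.
\]
Applying Lemma~\ref{lem:block} to $F_{\ell-1},\dots,F_0$ in turn gives
\[
N_w^2\le\frac{4(1-1/s)^\ell}{\lambda(1-\lambda)}\max\{1,a_\ell(w)\}\qquad\text{for }w\in F_0 .
\]
By~\eqref{eq:derivative} and Lemma~\ref{lem:norms}(1), used at every vertex of $B(o)$, we have $N_o\le\sum_{w\in F_0}N_w$. Also $\|\dot p_o\|_1\le\sum_c\sqrt{p_o(c)}\,|y_o(c)|\le N_o$. Thus $\|\mu_o^\sigma-\mu_o^\tau\|_\TV\le\frac12\int_0^1N_o\,\mathrm d\lambda$, and the theorem follows from $\int_0^1(\lambda(1-\lambda))^{-1/2}\,\mathrm d\lambda=\pi$.
\end{proof}

\section{Strong spatial mixing above the threshold}\label{sec:upper}
We now apply Theorem~\ref{thm:tree} to $T\sim\GW(d)$. Until the final proof of this section, Assumption~\ref{ass} holds with $\theta_*=1/5$. Let $h$ be the probability that a vertex is heavy. Since $\eps s_0\sim2/\ln d\to0$, estimate~\eqref{eq:near} gives
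\begin{equation}\label{eq:heavy}
dh=\tfrac15+o(1),\qquad \E\bigl[K\ind_{K>q-s_0}\bigr]=d\Pr[K>q-s_0-1]\le\tfrac14 .
\end{equation}
So the expected number of exits of the root is at most $d\sum_{i\ge0}4^{-i}\le2d$, and all blocks are almost surely finite. We first bound the weight of a block.

\begin{lemma}\label{lem:weight}
Let $\zeta=0.54\,\eps$. For a light vertex $w$ we have $\E[e^{\zeta Y_w}\mid k_w]\le e$.
\end{lemma}
\begin{proof}
Condition on a vertex $u$ being heavy. Let $M_i$ be the expectation of $\exp(\zeta\sum\phi_{u'})$, where the sum is over the vertices $u'\in B(u)$ at distance less than $i$ from $u$. Then $M_0=1$, and
\[
M_{i+1}=\E\bigl[e^{\zeta\phi_u}(1+h(M_i-1))^{k_u}\bigr].
\]
We show by induction that $M_i\le5$. The ratio $\Pr[K=k+1]/\Pr[K=k]$ is at most $d/q=1/(1+\eps)$ for $k\ge q$. Hence $\Pr[x_u\ge k]\le(1+\eps)^{-k}$ for all integers $k\ge0$, so $x_u$ is dominated by a geometric variable. Put $b=1.01\zeta+4h=(0.5454+o(1))\eps$. If $M_i\le5$, then $k_u\le q+x_u$ gives
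\[
M_{i+1}\le e^{\zeta s_0+4hq}\,\E[e^{bx_u}]\le e^{\zeta s_0+4hq}\,\frac{\eps}{1+\eps-e^b}=\frac{e^{0.8}}{0.4546}+o(1).
\]
The last fraction is less than $4.9$, which completes the induction. By monotone convergence, $\E[e^{\zeta Y_w}\mid k_w]\le(1+4h)^{k_w}\le e^{4hq}\le e$.
\end{proof}

The next lemma shows that nonzero labels are rarer than $d^{-1/2}$, uniformly in $\ell$.

\begin{lemma}\label{lem:labels}
Let $\kappa=1000$. Conditioned on $w$ being light, for every $\ell\ge0$,
\[
\Pr[a_\ell(w)>0]\le d^{-0.505}\qquad\text{and}\qquad\E[a_\ell(w)^\kappa]\le1 .
\]
\end{lemma}
\begin{proof}
All probabilities concerning $w$ are conditioned on $w$ being light, an event of probability $1-o(1)$. By~\eqref{eq:far},
\begin{equation}\label{eq:fail1}
\Pr[s_w<0.28s]\le d^{-0.72^2+o(1)}=d^{-0.5184+o(1)} .
\end{equation}
This proves the case $\ell=0$. By Lemma~\ref{lem:weight} and Markov's inequality,
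\begin{equation}\label{eq:fail2}
\Pr[Y_w>0.5s]\le e^{1-0.27\eps s}=d^{-0.54+o(1)} .
\end{equation}
In the same way, with $b=0.55\zeta=0.297\eps$,
\begin{align}
\Pr[Y_w>0.55s_w]&\le(e+o(1))\,\E\bigl[e^{-b(q-K)}\bigr]=(e+o(1))\exp\bigl(-bs+d(e^b-1-b)\bigr)\notag\\
&=d^{-0.594+0.297^2+o(1)}\le d^{-0.5057+o(1)} .\label{eq:fail3}
\end{align}
Put $U=1+Y_w/s_0$. Since $\zeta s_0\sim1.08/\ln d$, Lemma~\ref{lem:weight} also shows that each fixed moment of $U$ is $d^{o(1)}$.

Now assume the lemma for $\ell$. H\"older's inequality gives
\[
\E[a_\ell(w)]\le\Pr[a_\ell(w)>0]^{1-1/\kappa}\le d^{-0.504}.
\]
Condition on the block $B(w)$ and on the numbers of children of its vertices, and call this information $\mathcal B$. It determines $U$. The number of exits is at most
\[
q+\sum_{u\in B(w)\setminus\{w\}}(q+x_u)\le q+\frac{qY_w}{s_0}+Y_w\le2qU .
\]
Given $\mathcal B$, the subtrees at the exits are independent copies of $\GW(d)$ conditioned on a light root. Rosenthal's inequality~\cite{Rosenthal} states that independent nonnegative variables $\xi_i$ satisfy $\E[(\sum\xi_i)^\kappa]\le C_\kappa\bigl((\sum\E\xi_i)^\kappa+\sum\E\xi_i^\kappa\bigr)$. As $s_0=d^{1/2+o(1)}$, it gives
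\begin{equation}\label{eq:moment}
\E\bigl[(A_\ell(w)/s_0)^\kappa\bigm|\mathcal B\bigr]\le C_\kappa\,\frac{(2qUd^{-0.504})^\kappa+2qU}{s_0^\kappa}\le U^\kappa d^{-4+o(1)} .
\end{equation}
Hence $\Pr[A_\ell(w)>s_0/\ln d]\le d^{-4+o(1)}$. Together with~\eqref{eq:fail1}--\eqref{eq:fail3}, this shows that~\eqref{eq:regular} fails with probability at most $d^{-0.505}$. Finally, by Cauchy--Schwarz and~\eqref{eq:moment},
\[
\E[a_{\ell+1}(w)^\kappa]\le16^\kappa\Bigl(\E\bigl[U^{2\kappa}\ind_{a_{\ell+1}(w)>0}\bigr]+\E\bigl[U^{2\kappa}(A_\ell(w)/s_0)^\kappa\bigr]\Bigr)\le d^{-1/4+o(1)}\le1 .
\]
None of the $o(1)$ terms depends on $\ell$, so the induction closes for all sufficiently large $q$.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $C,\gamma>0$, depending only on $q$, such that $\E[I_t(T)]\le Ce^{-2\gamma t}$ for all $t\ge1$.
\end{lemma}
\begin{proof}
Give each path from $o$ to depth $t$ the weight $(4d)^{-i}$, where $i$ is its number of light interior vertices. By~\eqref{eq:heavy}, the expected total weight is at most
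\[
d\Bigl(\frac14+\frac{d}{4d}\Bigr)^{t-1}=2d\cdot2^{-t}.
\]
Take $\ell=\lfloor t/(2\log_2(4d))\rfloor$. By Markov's inequality, the hypothesis of Theorem~\ref{thm:tree} fails with probability at most $(4d)^\ell\cdot2d\cdot2^{-t}\le2d\cdot2^{-t/2}$. On that event we use $I_t\le1$.

The root has at most $2d$ exits in expectation. Given its block, each exit has $\E[a_\ell(w)]\le1$ by Lemma~\ref{lem:labels}. So Theorem~\ref{thm:tree} gives
\[
\E[I_t(T)]\le2d\cdot2^{-t/2}+4\pi d\,(1-1/s)^{\ell/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Now let $d>1$ be arbitrary with $\theta(d,q)\le1/5$. Let $d_*\ge d$ solve $\theta(d_*,q)=1/5$. Since $I_t$ is monotone in the tree, Lemma~\ref{lem:decay} for $\GW(d_*)$ implies the same bound for $T\sim\GW(d)$. Couple $G$ and $T$ by Lemma~\ref{lem:coupling}. The following events all hold w.h.p.
\begin{itemize}
\item The ball of radius $L$ around $v$ coincides with $T$ cut at depth $L$.
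\item $G$ is $q$-colorable, since $d<q$, and its finite distances are at most $C_d\ln n$.
\item $I_t(T)\le e^{-\gamma t}$ for all $t\ge\min\{t(n),L\}$. This follows from Markov's inequality and a union bound over $t$.
\end{itemize}
Assume these events, and let $\sigma,\tau$ be as in Definition~\ref{def:ssm}. If $\dist(v,\Delta)=\infty$, the two marginals are equal. Otherwise put $t=\min\{\dist(v,\Delta),L\}$, and condition on the colors of the vertices at distance exactly $t$ from $v$. By the Markov property, $\mu_v^\sigma$ is a convex combination of root marginals in $T$ cut at depth $t$. Each of these is taken under a feasible pinning that covers depth $t$ and equals $\sigma$ at smaller depths. The same is true of $\mu_v^\tau$, and $\sigma,\tau$ agree at depths less than $t$. By convexity,
\[
\|\mu_v^\sigma-\mu_v^\tau\|_\TV\le I_t(T)\le e^{-\gamma t}.
\]
Since $\dist(v,\Delta)\le C_d\ln n$, we have $t\ge\dist(v,\Delta)\cdot\min\{1,\,1/(6C_d\ln d)\}$ for large $n$. This is the required bound.
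\end{proof}

\section{Long-range correlation below the threshold}\label{sec:lower}
Until the proof of Theorem~\ref{thm:main}(2), Assumption~\ref{ass} holds with $\theta_*=3/5$, and $T\sim\GW(d)$. Put $r=\lceil4.4\ln d\rceil$, and call a vertex $u$ \emph{large} if $k_u\ge q+r$. In this section $x_u=k_u-q-r$ for large $u$, and $h$ is the probability of being large. By~\eqref{eq:near}, $dh=3/5+o(1)$. The \emph{cluster} of a large vertex $u$ consists of $u$ and the descendants reached from it by stepping only onto large vertices.

A \emph{boundary condition at $w$} is a finite connected set $R$ with top vertex $w$, together with a feasible pinning of $\partial^+R$. We also allow $R=\emptyset$, in which case $w$ itself is pinned.

\begin{definition}
A vertex $w$ is \emph{$\ell$-active} if it is not large and there is a boundary condition at $w$ such that:
\begin{enumerate}
\item[(i)] all pins lie within distance $(r+1)\ell$ of $w$, and those of color $1$ or $2$ lie at distance at least $\ell$;
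\item[(ii)] every vertex of $R$ has a child pinned to color $3$;
\item[(iii)] $p_w(1)-p_w(2)\ge1/(4s)$.
\end{enumerate}
\end{definition}

Exchanging the colors $1$ and $2$ in a boundary condition preserves (i) and (ii) and reverses the bias in (iii). The next lemma shows that a cluster with enough surplus children reproduces this bias.

\begin{lemma}\label{lem:amplify}
Suppose that $d\le k_w\le q-2$, and that $w$ has a large child $u$ whose cluster $\mathcal C$ has $r$ vertices. Suppose also that $\sum_{z\in\mathcal C}x_z\ge2.1s$, and that each $z\in\mathcal C$ has at least $x_z$ children that are $\ell$-active. Then $w$ is $(\ell+1)$-active.
\end{lemma}
\begin{proof}
For $z\in\mathcal C$, let $X_z$ be the sum of $x_{z'}$ over $z$ and its descendants in $\mathcal C$. Working upwards, we construct a boundary condition at $z$ such that $p_z$ is supported on $\{1,2\}$ and
\begin{equation}\label{eq:ratio}
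p_z(2)\le e^{-X_z/(4s)}\,p_z(1).
\end{equation}
Keep the children of $z$ that lie in $\mathcal C$, and keep $x_z$ of its $\ell$-active children. At each kept child use its boundary condition with the colors $1$ and $2$ exchanged. More than $q$ children remain. Pin them to colors in $\{3,\dots,q\}$, using each such color at least once.

Every kept child has $p_i(1)\le p_i(2)$, and hence $p_i(1)\le1/2$. So color $1$ is possible at $z$, and the pinning is feasible. By~\eqref{eq:recursion}, the ratio $p_z(2)/p_z(1)$ is the product of $(1-p_i(2))/(1-p_i(1))$ over the kept children. For an active child this factor is at most $1-1/(4s)\le e^{-1/(4s)}$. For a child $i\in\mathcal C$ it equals $p_i(1)/p_i(2)\le e^{-X_i/(4s)}$. This proves~\eqref{eq:ratio}.

Now exchange the colors $1$ and $2$ in the condition at $u$. Since $X_u\ge2.1s$ and $\tanh y\ge y-y^3/3$ for $y\ge0$,
\[
p_u(2)-p_u(1)\ge\tanh\frac{X_u}{8s}\ge\tanh0.2625>\frac14 .
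\]
Pin the other $k_w-1$ children of $w$ to distinct colors from $\{3,\dots,q\}$, one of them being $3$. These pins leave $s_w+1$ colors at $w$, including $1$ and $2$. Hence $Z_w=s_w\le s$, and
\[
p_w(1)-p_w(2)=\frac{p_u(2)-p_u(1)}{s_w}\ge\frac1{4s}.
\]
Property (ii) holds by construction. Property (i) holds because the children of the vertices of $\mathcal C$ are at distance between $2$ and $r+1$ from $w$.
\end{proof}

\begin{lemma}\label{lem:active}
For every $\ell\ge0$, the root of $T$ is $\ell$-active with probability at least $d^{-0.49}$.
\end{lemma}
\begin{proof}
A vertex that is not large is $0$-active, since we may pin it to color $1$. Assume the bound for $\ell$. We estimate the probability that the hypotheses of Lemma~\ref{lem:amplify} hold at $w=o$.

We have $\Pr[d\le K\le q-2]\to1/2$. Given such a number of children, one of them is large with probability at least $1-e^{-dh}\ge0.4$. Let $u$ be the first large child and let $\mathcal C$ be its cluster. Let $\mathcal E$ be the event that $|\mathcal C|=r$, that $x_z\le s$ for all $z\in\mathcal C$, and that $\sum_{z\in\mathcal C}x_z\ge2.1s$.

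The cluster is a branching process. Each vertex $z$ draws $x_z$ from the law $\nu$ of $K-q-r$ given $K\ge q+r$, and then has a binomial number of large children, with parameters $q+r+x_z$ and $h$. If $x_z\le s$ and $i<r$, it has exactly $i$ large children with probability at least
\[
\frac{(qh)^i}{i!}(1-h)^{q+r+s}\ge(1-o(1))^{i+1}\,\frac{\theta_*^{\,i}e^{-\theta_*}}{i!}.
\]
A Galton--Watson tree with offspring law $\Po(\theta_*)$ has exactly $r$ vertices with probability $e^{-\theta_*r}(\theta_*r)^{r-1}/r!$~\cite{Dwass}. Summing over the ordered trees with $r$ vertices, we obtain
\begin{equation}\label{eq:cluster}
\Pr[\mathcal E]\ge(1-o(1))^{2r}\cdot\frac{e^{-\theta_*r}(\theta_*r)^{r-1}}{r!}\cdot\Pr\Bigl[\max_{i\le r}\xi_i\le s,\ \sum_{i\le r}\xi_i\ge2.1s\Bigr],
\end{equation}
where $\xi_1,\dots,\xi_r$ are independent with law $\nu$.

By~\eqref{eq:far}, $\Pr[\xi_i>s]=d^{-3+o(1)}$. By~\eqref{eq:near}, $\eps\xi_i$ converges in law to an exponential variable of mean $1$. Chebyshev's inequality for the variables $\min\{\eps\xi_i,5\}$, whose mean tends to $1-e^{-5}>0.99$, shows that with probability $1-o(1)$,
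\[
\sum_{i\le r}\xi_i\ge\frac{0.98\,r}{\eps}=(2.156+o(1))\,s .
\]
So the last factor of~\eqref{eq:cluster} is $1-o(1)$. Since $\theta_*-1-\ln\theta_*<0.1109$, Stirling's formula now gives
\[
\Pr[\mathcal E]\ge\exp\bigl(-r(\theta_*-1-\ln\theta_*+o(1))\bigr)\ge d^{-0.488+o(1)} .
\]

Condition on a cluster, and on numbers of children of its vertices, for which $\mathcal E$ holds. Each $z\in\mathcal C$ has more than $q$ children that are not large. Their subtrees are independent copies of $\GW(d)$ conditioned on a root that is not large. Active vertices are never large, so each of these children is $\ell$-active with probability at least $d^{-0.49}$. The expected number of active children of $z$ is thus at least $d^{0.51}\ge2s$. By the Chernoff bound, with probability at least $1-re^{-s/4}$ every $z\in\mathcal C$ has at least $s\ge x_z$ of them.

By Lemma~\ref{lem:amplify}, the root is $(\ell+1)$-active with probability at least $d^{-0.488+o(1)}\ge d^{-0.49}$, uniformly in $\ell$.
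\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Now let $d$ satisfy the hypotheses of the theorem, and let $d_*\le d$ solve $\theta(d_*,q)=3/5$. The quantities $s$ and $r$, and the notion of an active vertex, refer to $d_*$. Realize $T_*\sim\GW(d_*)$ as a subtree of $T\sim\GW(d)$, and couple $T$ with $G$ by Lemma~\ref{lem:coupling}. W.h.p.\ the coupling succeeds and $G$ is $(q-1)$-colorable, the latter because $d<2(q-2)\ln(q-2)$. Assume both.

Put $\ell=\lfloor(L-3)/(r+1)\rfloor=\Theta(\log n)$. By Lemma~\ref{lem:active}, the number of $\ell$-active children of the root in $T_*$ is Poisson with mean at least $d_*^{0.51}\ge\sqrt q$. So such a child $w$ exists with probability at least $1-e^{-\sqrt q}$.

Take a boundary condition witnessing that $w$ is active, and add the root to its set $R$. Pin to color $3$ every vertex of $\partial^+R$, now taken in $T$, that is not yet pinned. Call the result $\sigma$. By (ii), the new pins do not change $p_w$. The pinning is feasible in the tree, and
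\[
p_o(2)-p_o(1)=\frac{p_w(1)-p_w(2)}{Z_o}\ge\frac1{4sq}\ge\frac1{4q^2}.
\]
All pins have depth at most $L-2$, so $\partial^+R$ is the boundary $\partial R$ in $G$.

We check that $\sigma$ is feasible in $G$. Extend it to a proper coloring of the tree up to depth $L-2$. Give each vertex at depth $L-1$ a color different from $q$ and from that of its parent. Give color $q$ to all vertices at depth $L$, which form an independent set. Color the rest of $G$ properly with $1,\dots,q-1$. The result is a proper coloring of $G$.

By the Markov property, $\mu_v^\sigma=p_o$. Let $\tau$ be $\sigma$ with the colors $1$ and $2$ exchanged. Then $\tau$ is feasible, and
\[
\mu_v^\tau(1)-\mu_v^\sigma(1)=p_o(2)-p_o(1)\ge\frac1{4q^2}.
\]
In particular $\Delta\neq\emptyset$, and (i) gives $\ell<\dist(v,\Delta)\le L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Fix a constant $b$, and let $q=d+\sqrt{d(2\ln d-\ln\ln d+b)}+O(1)$. By~\eqref{eq:poisson},
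\[
\theta(d,q)\to\frac{e^{-b/2}}{2\sqrt\pi}\qquad\text{as }d\to\infty .
\]
The limit is less than $0.18$ for $b=1$ and more than $0.76$ for $b=-2$. Moreover $\theta$ decreases in $q$, and for large $d$ the bound $q\ge d/\ln d$ implies both $q\ge q_0$ and $d<2(q-2)\ln(q-2)$. So Theorem~\ref{thm:main} gives the first statement for all $d\ge d_0$, where we may take $d_0\ge e^e$.

For $d\ge d_0$ the second statement follows from the first. For $d<d_0$ we have $\theta(d,q)\le\theta(d_0,q)$, which is at most $1/5$ once $q$ exceeds a suitable absolute constant $\beta\ge q_0$.
\end{proof}

\end{document}
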